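# A Short Proof that Checking History-Determinism is NP-hard for Parity Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Prakash's theorem that it is NP-hard to check whether a parity automaton is history-deterministic. The proof is a single reduction from satisfiability, to an automaton whose states are the literals of the formula. Its correctness follows from one explicit strategy for each player, and uses no result about games. The same automaton shows that the 1-token and 2-token games are NP-hard, and that simulation is NP-hard even when the simulated automaton is deterministic and has one state.

## 1 Introduction

To accept a word, a nondeterministic automaton may have to guess letters that it has not yet read. Such guesses make basic verification problems, such as language inclusion, expensive. Simulation [HKR02] avoids them by asking that runs be matched step by step. History-deterministic automata, introduced by Henzinger and Piterman under the name good-for-games [HP06], are those that never need such guesses.

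The complexity of recognising these automata took twenty years to settle. Henzinger and Piterman gave an exponential-time algorithm for parity automata [HP06]. Kuperberg and Skrzypczak found a polynomial-time algorithm for co-Büchi automata [KS15], and Bagnol and Kuperberg found one for Büchi automata by introducing token games [BK18]. Prakash proved that the general problem is NP-hard [Pra24]. Lehtinen and Prakash then showed that the 2-token game characterises history-determinism of all parity automata [LP25], and with Skrzypczak they placed the problem in NP [LPS26].

The known proof of the lower bound [Pra24], also followed in [Pra25, HPT25], has three stages. First, a formula is turned into a game with two parity conditions, following Chatterjee, Henzinger and Piterman [CHP07]. The analysis uses the existence of positional strategies in Rabin games, and one must also check that one of the two conditions implies the other. Second, the game is encoded by two automata, one containing a copy of the other so as to punish a player who strays from the encoding. Third, hardness is transferred from simulation to history-determinism and, by a further argument, to token games.

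**Our contributions.** We prove all the hardness results of [Pra24] (Theorems 1 and 6) assuming only the NP-hardness of 3-SAT. There is no intermediate game, no embedded copy of an automaton, and no appeal to positional strategies or determinacy. What makes this possible is a choice of priorities under which every word is a legitimate input, so that there is no encoding to enforce.

Several ingredients come from earlier work. Letting one player choose clauses and the other literals goes back to Emerson and Jutla [EJ88], and ordering the priorities by variable is from [CHP07]. From [Pra24] we keep the comparison with a deterministic automaton, the idea that Adam repeats Eve's choice as his next letter, and the idea that his token makes a different choice from hers. Adam's rule of flipping a variable in a falsified clause is the basic step of local search for satisfiability [Pap91, Sch99].

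**Overview of the paper: one automaton and two strategies.** Section 2 recalls the games. Section 3 gives the automaton and the two strategies, and deduces hardness of simulation. Section 4 shows that the same strategies decide the letter game and the token games.

## 2 Preliminaries

### 2.1 Parity automata

A *parity automaton* has a finite alphabet, a finite set of states, an initial state, and transitions $p\xrightarrow{a:c}q$, where $a$ is a letter and $c\in\mathbb N$ is a *priority*. We treat a missing transition as leading to a rejecting sink. The automata we construct have no missing transitions.

A letter or priority *recurs* in an infinite sequence if it occurs infinitely often. The *top priority* of a run is its largest recurring priority, and the run is *accepting* if this is even. The language $L(\mathcal A)$ consists of the infinite words on which $\mathcal A$ has an accepting run from its initial state.

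### 2.2 Simulation, history-determinism and token games

The following games are played by Adam and Eve over infinitely many rounds. In every round Adam picks a letter, and Eve extends her run of $\mathcal A$ by a transition on that letter. All runs begin at the initial state.

- In the *simulation game* for $\mathcal A$ and $\mathcal B$, Adam also builds a run of $\mathcal B$ on the same word, moving before Eve in each round. Eve wins if her run accepts or his rejects. If she has a winning strategy, $\mathcal A$ *simulates* $\mathcal B$.
- In the *letter game* of $\mathcal A$, Adam builds no run. Eve wins if her run accepts or the word is not in $L(\mathcal A)$. If she has a winning strategy, $\mathcal A$ is *history-deterministic*.
- In the *$k$-token game* of $\mathcal A$, Adam also builds $k$ runs of $\mathcal A$ on the same word, moving after Eve in each round. Eve wins if her run accepts or all of his reject.

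### 2.3 Membership in NP

The following standard fact is used only for upper bounds.

**Fact** ([CHP07], a case of the NP bound for Rabin games [EJ88]). *Given a finite game graph with two priority functions on its edges, it is in NP to decide whether Eve can ensure that the top priority is even for at least one of the two functions.*

The simulation game and the 1-token game have this form. A vertex records the two current states, the stage of the round, and the current letter once it has been chosen. Label Eve's transitions of priority $c$ by $(c,0)$, Adam's transitions of priority $c$ by $(0,c+1)$, and choices of letters by $(0,0)$. The first top priority is even exactly when Eve's run accepts, and the second exactly when Adam's run rejects. The graph has polynomial size, so deciding whether Eve wins either game is in NP.

## 3 Simulation is NP-hard

**Theorem 1.** *Deciding whether a parity automaton $\mathcal A$ simulates a parity automaton $\mathcal B$ is NP-complete. It is NP-hard even when $\mathcal B$ is deterministic and has one state.*

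Let $\varphi$ be a CNF formula over $x_1,\dots,x_n$ in which every clause has at least two distinct literals. Satisfiability of such formulas is NP-hard, as they include the instances of 3-SAT with exactly three distinct literals per clause [GJ79]. We call $j$ the *index* of the literals $x_j$ and $\neg x_j$.

**Overview of the reduction.** Literals serve both as states and as letters. The letters $\neg x_1$ and $x_1$, for example, are self-loops with these priorities:

| | letter $\neg x_1$ | letter $x_1$ |
|---|:-:|:-:|
| in state $x_1$ | 1 | **2** |
| in state $\neg x_1$ | **3** | 4 |
| in any other state | 1 | 4 |

In every row, the even priority beats the odd one. The only way for $\neg x_1$ to beat $x_1$ is to combine the two bold entries, which requires visiting both $x_1$ and $\neg x_1$. Clause letters will force Eve to visit a literal of each clause, so she can avoid complementary states exactly when $\varphi$ is satisfiable.

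**The reduction.** The alphabet consists of the $2n$ literals and the clauses of $\varphi$. The automaton $\mathcal A$ has the literals as its states, with $x_1$ initial, and has two kinds of transitions.

- On a clause $C$, it can move from any state to any literal of $C$, with priority $1$.
- On a literal $\ell$, it stays in its current state $q$, with the following priority.

| | $\ell=\neg x_j$ | $\ell=x_j$ |
|---|:-:|:-:|
| $q\neq\ell$ | $4j-3$ | $4j$ |
| $q=\ell$ | $4j-1$ | $4j-2$ |

The deterministic automaton $\mathcal D$ has one state. It gives clauses priority $1$, and gives literals the priorities in the row $q\ne\ell$. Both automata can be built in polynomial time.

In both automata, letters of index $j$ have priorities between $4j-3$ and $4j$, so a larger index always means a larger priority. In particular:

$$w\in L(\mathcal D)\iff\text{for some } j,\text{ the letter } x_j \text{ recurs in } w \text{ and no literal of larger index does.}\tag{$*$}$$

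**Correctness of the reduction.** The next two lemmas concern only Adam's letters and Eve's run of $\mathcal A$, so they apply to all the games of Section 2.2.

**Lemma 2.** *If $\varphi$ is satisfiable, Eve has a strategy that builds an accepting run of $\mathcal A$ on every word in $L(\mathcal D)$.*

*Proof.* Fix a satisfying assignment and a true literal in each clause. On a clause letter, Eve moves to that literal. Her run either stays in the initial state forever or, after the first clause letter, visits only true literals. Hence it does not visit two complementary states infinitely often.

Let the word be in $L(\mathcal D)$, and take $j$ as in $(*)$. The top priority of Eve's run is then $4j-2$, $4j-1$ or $4j$. Suppose it is $4j-1$. This priority occurs only in the state $\neg x_j$, so she visits that state infinitely often. Since $4j$ does not recur, the recurring letter $x_j$ is eventually read only in the state $x_j$, so she visits that state infinitely often too. This is a contradiction, so her top priority is even. ∎

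**Lemma 3.** *If $\varphi$ is unsatisfiable, Adam has a strategy for picking letters such that the word is in $L(\mathcal D)$ and Eve's run of $\mathcal A$ rejects. The word has the form $C_0\ell_0C_1\ell_1\cdots$, where $\ell_i$ is the state to which Eve moves on the clause $C_i$.*

*Proof.* Adam keeps an assignment, initially arbitrary, and repeats the following two rounds.

1. He plays a clause that is false under his assignment. One exists because $\varphi$ is unsatisfiable. Eve must move to a literal $\ell$ of this clause, and $\ell$ is false.
2. He plays the letter $\ell$, and flips its variable so that $\ell$ becomes true.

Let $j$ be the largest index whose variable is flipped infinitely often. The flips of this variable alternate in direction, so both letters $x_j$ and $\neg x_j$ recur, and no literal of larger index does. The word is therefore in $L(\mathcal D)$ by $(*)$. Eve reads every literal $\ell$ in the state $\ell$, so her top priority is $4j-1$, which is odd. ∎

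*Proof of Theorem 1.* In the simulation game for $\mathcal A$ and $\mathcal D$, Adam's run is determined by the word and accepts exactly when the word is in $L(\mathcal D)$. By Lemmas 2 and 3, $\mathcal A$ simulates $\mathcal D$ if and only if $\varphi$ is satisfiable. Membership in NP was shown in Section 2.3. ∎

## 4 Checking History-Determinism is NP-hard

We keep the automaton $\mathcal A$ and both strategies. For Eve, we must check that $\mathcal A$ accepts no word outside $L(\mathcal D)$. For Adam, we must supply an accepting run of $\mathcal A$.

**Lemma 4.** $L(\mathcal A)\subseteq L(\mathcal D)$.

*Proof.* The top priority of an accepting run of $\mathcal A$ is $4j-2$ or $4j$ for some $j$. Only the letter $x_j$ carries these priorities, so it recurs. No literal of larger index recurs, as it would carry a larger priority. Now apply $(*)$. ∎

**Lemma 5.** *Let $k\ge1$. If $\varphi$ is satisfiable, Eve wins the letter game and the $k$-token game of $\mathcal A$. Otherwise, Adam wins both.*

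*Proof.* If $\varphi$ is satisfiable, then by Lemmas 2 and 4 Eve has a strategy that builds an accepting run on every word in $L(\mathcal A)$. This strategy wins both games.

If $\varphi$ is unsatisfiable, Adam picks letters as in Lemma 3, so Eve's run rejects. Once Eve has moved to $\ell_i$ on the clause $C_i$, he moves all his tokens to a different literal of $C_i$. His runs thus never read a literal $\ell$ in the state $\ell$. They therefore have the same sequence of priorities as the run of $\mathcal D$, which accepts. So Adam wins the $k$-token game. These runs also show that the word is in $L(\mathcal A)$, so the same choice of letters wins the letter game. ∎

Lemma 5, together with the upper bound of Section 2.3, proves the main theorem.

**Theorem 6.** *It is NP-hard to decide, for a given parity automaton,*

1. *whether it is history-deterministic;*
2. *whether Eve wins its $k$-token game, for any fixed $k\geq1$, and in particular for $k=2$.*

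*For $k=1$, the second problem is NP-complete.*

## 5 Discussion

The reduction produces an automaton with $2n$ states, however many clauses the formula has. It uses $4n$ priorities, about twice as many as the reduction in [Pra24]. The two extra priorities per variable do the work that the embedded deterministic copy does there. Unboundedly many priorities are necessary unless P = NP, since the problem is in P for every fixed number of priorities [LP25].

The assumption that clauses have two literals is needed only for Adam's tokens to avoid Eve in Lemma 5. It cannot be dropped: the unsatisfiable formula $(x_1)\wedge(\neg x_1)$ yields a deterministic automaton.

Finally, Eve's strategy in Lemma 2 amounts to deleting transitions. So either $\mathcal A$ can be pruned to an equivalent deterministic automaton, or Eve loses even its 1-token game. Every property that follows from the first condition and excludes the second is therefore NP-hard to check. Henzinger, Prakash and Thejaswini used the earlier reduction in a similar way, for automata whose nondeterminism can be resolved by memoryless random choices [HPT25].
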